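\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\newcommand{\Kfive}{\mathsf{K5}}
\newcommand{\KDfive}{\mathsf{KD5}}
\newcommand{\Kfourfive}{\mathsf{K45}}
\newcommand{\KDfourfive}{\mathsf{KD45}}
\newcommand{\KBfive}{\mathsf{KB5}}
\newcommand{\Sfive}{\mathsf{S5}}
\newcommand{\logic}{\mathsf{L}}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\Lab}{\mathit{Lab}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calG}{\mathcal{G}}

\begin{document}

\title{Uniform Lyndon Interpolation for $\Kfive$:\\ A Short Constructive Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Uniform Lyndon Interpolation for $\Kfive$: A Short Constructive Proof}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
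We give a short proof of the theorem of van der Giessen, Jalali, and Kuznets that modal logic $\Kfive$ has the bisimulation layered-sequent uniform interpolation property (BLUIP) and, therefore, the uniform Lyndon interpolation property (ULIP). The interpolant is given by a closed formula, has modal depth at most two, and is computed syntactically in single-exponential time. Its correctness is verified on a model with at most two copies of each world. Small changes yield uniform Lyndon interpolants for $\KDfive$, $\Kfourfive$, $\KDfourfive$, $\KBfive$, and $\Sfive$.
\end{abstract}

\section{Introduction}

A logic has the uniform interpolation property (UIP) when a single interpolant serves all implications with a given conclusion whose premises avoid a given atom. The property was established for intuitionistic logic by Pitts~\cite{Pitts}, for $\mathsf{GL}$ by Shavrukov~\cite{Shav}, and for $\mathsf{K}$ by Ghilardi~\cite{Ghil} and Visser~\cite{Visser}, whereas it fails for $\mathsf{S4}$~\cite{GZ}. Kurahashi~\cite{Kur} refined it to the uniform Lyndon interpolation property (ULIP), in which the positive and the negative occurrences of an atom are removed separately.

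We know of two earlier proofs of the ULIP for $\Kfive$. Kurahashi~\cite{Kur} deduces it from local tabularity~\cite{NT} and Lyndon interpolation. The deduction is brief, but the interpolation itself is supplied by Kuznets's theorem~\cite{Kuz}, which is proved via labelled sequent calculi. Van der Giessen, Jalali, and Kuznets~\cite{GJK} give a direct construction and obtain a stronger statement about sequents and bisimulations, the BLUIP. They run a terminating proof search in a layered sequent calculus with two auxiliary rules. Some of their recursive calls do not return interpolants, so the correctness proof has to track these calls and repair the model in several rounds of copying.

In this paper, we prove the BLUIP, for all $\Kfive$-sequents, without a calculus, local tabularity, or any earlier interpolation theorem. The only result we import for $\Kfive$ is its Kripke completeness. A $\Kfive$-model consists of a root and a cluster. Once we fix which modal subformulas hold at the root and which hold in the cluster, falsifying a sequent becomes a list of \emph{propositional} demands on worlds. We eliminate the literal from each demand by Boolean substitution. To verify the result, we take two copies of every world and keep those that meet the demands.

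The ingredients have precedents. That a little data about the cluster determines all modal subformulas is familiar from the study of extensions of $\Kfive$~\cite{Nagle,NT,HR}. The Boolean step is the literal forgetting of Lang, Liberatore, and Marquis~\cite{LLM}. Closest to our method is the forgetting of atoms inside a disjunctive normal form for $\Sfive$ by Bienvenu, Fargier, and Marquis~\cite{BFM}. Elimination inside normal forms is also used for the $\mu$-calculus~\cite{DL}, for multi-agent logics including $\Kfourfive_n$ and $\Sfive_n$~\cite{FLD}, and for Lyndon interpolation in $\mathsf{K}$~\cite{BCI}. Copying worlds, also out of the root's sight, is used in~\cite{GJK}. Our contribution is a normal form for layered sequents under which these ideas handle a root that sees only part of the cluster, in one step and with polarities respected.

\section{Preliminaries}

Formulas are built from \emph{literals} $p,\overline{p}$ and constants $\top,\bot$ using $\wedge$, $\vee$, $\Box$, and $\Diamond$. The negation $\overline{\phi}$ is given by De Morgan duality, and $\phi\to\psi$ stands for $\overline{\phi}\vee\psi$. We write $\Lit(\phi)$ for the set of literals occurring in $\phi$; for instance, $\Lit(\overline{p})=\{\overline{p}\}$. A formula without $\Box$ and $\Diamond$ is \emph{propositional}. The empty conjunction is $\top$. Logic $\Kfive$ is the least normal modal logic containing $\Diamond p\to\Box\Diamond p$.

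\begin{definition}[$\Kfive$-models]
A \emph{$\Kfive$-model} is a finite Kripke model $(W,R,V)$ with
\[
W=\{\rho\}\sqcup C
\qquad\text{and}\qquad
R=(\{\rho\}\times S)\cup(C\times C),
\]
where $S\subseteq C$, and $S\neq\emptyset$ unless $C=\emptyset$. We call $\rho$ the \emph{root} and $C$ the \emph{cluster}.
\end{definition}

Thus, at the root, $\Box$ and $\Diamond$ quantify over $S$, while $\Box\Box$ and $\Diamond\Diamond$ quantify over~$C$. At any world of $C$, both $\Box$ and $\Diamond$ quantify over $C$.

\begin{theorem}[\cite{Nagle}]\label{thm:complete}
$\vdash_{\Kfive}\phi$ iff $\phi$ is true at the root of every $\Kfive$-model.
\end{theorem}

The usual formulation also allows a bare cluster $C$ with a designated world $c$. It is covered by adding a root with the valuation of $c$ and putting $S=C$, since this root satisfies the same formulas as $c$.

\begin{definition}[ULIP]\label{def:ULIP}
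A logic $\logic$ has the \emph{ULIP} iff for all formulas $\phi$ and literals $\ell$ some formula $\forall\ell\phi$ satisfies:
\begin{enumerate}
\item[\textup{(a)}] $\Lit(\forall\ell\phi)\subseteq\Lit(\phi)\setminus\{\ell\}$;
\item[\textup{(b)}] $\vdash_\logic\forall\ell\phi\to\phi$;
\item[\textup{(c)}] if $\ell\notin\Lit(\psi)$ and $\vdash_\logic\psi\to\phi$, then $\vdash_\logic\psi\to\forall\ell\phi$.
\end{enumerate}
\end{definition}

\section{Layered Sequents}

The notions in this section come from~\cite{GJK} and are needed only to state the theorem in full. A reader interested in the ULIP alone may take the sequent to be a single formula with the single label $\bullet$.

\begin{definition}[Sequents and interpretations]
A \emph{$\Kfive$-sequent} is an expression
\[
\calG=\Gamma,[\Sigma_1],\dots,[\Sigma_m],[[\Pi_1]],\dots,[[\Pi_k]]
\]
whose components are finite multisets of formulas, with $m\geq1$ if $k\geq1$. The components $\Gamma$, $\Sigma_i$, and $\Pi_j$ carry the \emph{labels} $\bullet$, $\bullet i$, and $j$, which form the set $\Lab(\calG)$. We write $\sigma:\psi\in\calG$ if $\psi$ belongs to the component labeled $\sigma$. An \emph{interpretation} of $\calG$ into a $\Kfive$-model $\calM$ is a map $\calI\colon\Lab(\calG)\to W$ with
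\[
\calI(\bullet)=\rho,\qquad \calI(\bullet i)\in S,\qquad \calI(j)\in C\setminus S.
\]
We put $\calM,\calI\vDash\sigma:\psi$ iff $\calM,\calI(\sigma)\vDash\psi$, and $\calM,\calI\vDash\calG$ iff $\calM,\calI\vDash\sigma:\psi$ for some $\sigma:\psi\in\calG$. A \emph{multiformula} is built from labeled formulas $\sigma:\psi$ by conjunction and disjunction, which are evaluated classically.
\end{definition}

The three conditions on $\calI$ restate those of~\cite{GJK} in terms of $S$ and $C$. The notation $\Lit$ extends to sequents and multiformulas, and $\Lab$ to multiformulas.

\begin{definition}[$\ell$-bisimulation]
An \emph{$\ell$-bisimulation} between models $\calM$ and $\calM'$ is a nonempty relation $Z\subseteq W\times W'$ such that, whenever $wZw'$:
\begin{description}
\item[literals.] $w$ and $w'$ agree on all atoms other than that of $\ell$, and $w'\vDash\ell$ implies $w\vDash\ell$;
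\item[forth.] each successor of $w$ is $Z$-related to some successor of $w'$;
\item[back.] for each successor $v'$ of $w'$, some successor of $w$ is $Z$-related to $v'$.
\end{description}
We write $(\calM',\calI')\leq_\ell(\calM,\calI)$ if some such $Z$ contains all pairs $(\calI(\sigma),\calI'(\sigma))$.
\end{definition}

\begin{definition}[BLUIP]\label{def:BLUIP}
Logic $\Kfive$ has the \emph{BLUIP} iff for all literals $\ell$ and $\Kfive$-sequents $\calG$ there is a multiformula $A_\ell(\calG)$ such that
\begin{enumerate}
\item[\textup{(i)}] $\Lit(A_\ell(\calG))\subseteq\Lit(\calG)\setminus\{\ell\}$ and $\Lab(A_\ell(\calG))\subseteq\Lab(\calG)$,
\end{enumerate}
and, for every interpretation $\calI$ of $\calG$ into a $\Kfive$-model $\calM$,
\begin{enumerate}
\item[\textup{(ii)}] if $\calM,\calI\vDash A_\ell(\calG)$, then $\calM,\calI\vDash\calG$;
\item[\textup{(iii)}] if $\calM,\calI\nvDash A_\ell(\calG)$, then $\calM',\calI'\nvDash\calG$ for some interpretation $\calI'$ of $\calG$ into a $\Kfive$-model $\calM'$ with $(\calM',\calI')\leq_\ell(\calM,\calI)$.
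\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:BtoU}
If\/ $\Kfive$ has the BLUIP, then it has the ULIP.
\end{lemma}
\begin{proof}
Regard $\phi$ as a sequent with the single label $\bullet$, and obtain $\forall\ell\phi$ by erasing this label from $A_\ell(\phi)$. Then (a) follows from (i), and (b) from (ii) and Theorem~\ref{thm:complete}.

For (c), let $\ell\notin\Lit(\psi)$ and suppose that $\nvdash_{\Kfive}\psi\to\forall\ell\phi$. Then the root $\rho$ of some $\Kfive$-model satisfies $\psi$ but not $\forall\ell\phi$. By (iii), an $\ell$-bisimulation $Z$ links $\rho$ to the root $\rho'$ of a $\Kfive$-model in which $\rho'\nvDash\phi$. If $wZw'$, every formula without $\ell$ that is true at $w$ is true at $w'$. This is the usual induction: \textbf{literals} covers all literals except $\ell$, \textbf{forth} covers $\Diamond$, and \textbf{back} covers $\Box$. Hence $\rho'\vDash\psi$, and $\nvdash_{\Kfive}\psi\to\phi$. \qed
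\end{proof}

\section{Uniform Lyndon Interpolation}

Fix a literal $\ell$ and a $\Kfive$-sequent $\calG$. For each label $\sigma$, put $\phi_\sigma=\bigwedge\{\overline{\psi}\mid\sigma:\psi\in\calG\}$. Then $\calM,\calI\nvDash\calG$ iff $\calM,\calI(\sigma)\vDash\phi_\sigma$ for all $\sigma$.

Let $\Theta$ be the set of subformulas of the $\phi_\sigma$ that begin with $\Box$ or $\Diamond$. For $X\subseteq\Theta$ and a subformula $\psi$ of some $\phi_\sigma$, let $\psi^X$ be the propositional formula obtained from $\psi$ by replacing each outermost occurrence of a formula $\theta\in\Theta$ with $\top$ if $\theta\in X$, and with $\bot$ otherwise. In the next definition, $X$ is a guess at the members of $\Theta$ true in the cluster, and $Y$ at those true at the root.

\begin{definition}[Demands]
Given $X,Y\subseteq\Theta$, let
\[
\gamma=\bigwedge_{\Box\psi\in X}\psi^X
\qquad\text{and}\qquad
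\beta=\gamma\wedge\bigwedge_{\Box\psi\in Y}\psi^X.
\]
The set $D_{X,Y}$ of \emph{demands} consists of the following labeled formulas:
\[
\begin{array}{l@{\quad}l@{\qquad}l}
\textup{(D1)} & \bullet:\phi_\bullet^Y & \\[2pt]
\textup{(D2)} & \bullet i:\beta\wedge\phi_{\bullet i}^X & \text{for each }\bullet i\in\Lab(\calG)\\[2pt]
\textup{(D3)} & j:\gamma\wedge\phi_j^X & \text{for each }j\in\Lab(\calG)\\[2pt]
\textup{(D4)} & \bullet:\Box\beta & \\[2pt]
\textup{(D5)} & \bullet:\Box\Box\gamma & \\[2pt]
\textup{(D6)} & \bullet:\Diamond(\beta\wedge\psi^X) & \text{for each }\Diamond\psi\in Y\\[2pt]
\textup{(D7)} & \bullet:\Diamond\Diamond(\gamma\wedge\psi^X) & \text{for each }\Diamond\psi\in X
\end{array}
\]
Each demand is a label, at most two modalities, and a propositional \emph{body}. A set of labeled formulas \emph{holds} under $\calM,\calI$ iff all its members do.
\end{definition}

\begin{lemma}\label{lem:flat}
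Let $\calI$ be an interpretation of $\calG$ into a $\Kfive$-model $\calM$. Then $\calM,\calI\nvDash\calG$ iff $D_{X,Y}$ holds under $\calM,\calI$ for some $X,Y\subseteq\Theta$.
\end{lemma}
\begin{proof}
Suppose $\calM,\calI\nvDash\calG$. Pick $c\in C$, or let $c=\rho$ if $C=\emptyset$. Let $X$ and $Y$ consist of the members of $\Theta$ true at $c$ and at $\rho$ respectively. All worlds of $C$ have the same successors, so $\psi^X$ agrees with $\psi$ throughout $C$. Also, $\psi^Y$ agrees with $\psi$ at $\rho$. Hence $\gamma$ is true throughout $C$ and $\beta$ throughout $S$, and (D1)--(D5) follow. Each $\Diamond\psi\in Y$ has a witness in $S$ and each $\Diamond\psi\in X$ has one in $C$, which gives (D6) and~(D7).

Conversely, suppose $D_{X,Y}$ holds. We show by induction on $\psi$ that
\begin{equation}\label{eq:truth}
\psi^X\to\psi\text{ is true throughout }C,
\qquad\text{and}\qquad
\psi^Y\to\psi\text{ is true at }\rho.
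\end{equation}
Literals, constants, $\wedge$, and $\vee$ are immediate. Let $\psi$ be $\Box\chi$ or $\Diamond\chi$. We must show that $\psi$ is true throughout $C$ if $\psi\in X$, and at $\rho$ if $\psi\in Y$. If $\Box\chi\in X$, then $\chi^X$ is true throughout $C$ by (D5), and so is $\chi$ by the induction hypothesis. If $\Diamond\chi\in X$, then $\chi^X$, and hence $\chi$, is true somewhere in $C$ by (D7). If $\psi\in Y$, argue in the same way with $S$ in place of $C$, using (D4) and (D6). Now \eqref{eq:truth} and (D1)--(D3) give $\calM,\calI(\sigma)\vDash\phi_\sigma$ for all $\sigma$. \qed
\end{proof}

Since the demands describe the negation of $\calG$, the literal to be removed from them is $\overline{\ell}$.

\begin{definition}[Variants]
The \emph{variants} of a world $w$ are two new worlds $w^0$ and $w^1$. The first has the valuation of $w$. So does the second, except that $\ell$ is false in it. For a propositional formula $\alpha$, put
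\[
\alpha^\exists=\alpha[\bot/\overline{\ell}\,]\;\vee\;\alpha[\top/\overline{\ell},\,\bot/\ell].
\]
Substitution acts on literals, so the first disjunct leaves occurrences of $\ell$ intact.
\end{definition}

\begin{lemma}\label{lem:prop}
We have $\Lit(\alpha^\exists)\subseteq\Lit(\alpha)\setminus\{\overline{\ell}\}$. Moreover, $\alpha^\exists$ is true at $w$ iff $\alpha$ is true at some variant of $w$.
\end{lemma}
\begin{proof}
The inclusion is clear. The second disjunct is true at $w$ iff $w^1\vDash\alpha$. If $w\vDash\ell$, the first disjunct is true at $w$ iff $w^0\vDash\alpha$. If $w\nvDash\ell$, the two variants have the same valuation, and the first disjunct adds nothing because it implies $\alpha$ by monotonicity. \qed
\end{proof}

Let $D^\exists_{X,Y}$ result from $D_{X,Y}$ by replacing each body $\alpha$ with $\alpha^\exists$. Our interpolant is
\begin{equation}\label{eq:int}
A_\ell(\calG)\;=\;\bigwedge_{X,Y\subseteq\Theta}\ \ \bigvee_{\sigma:\xi\,\in\,D^\exists_{X,Y}}\sigma:\overline{\xi}.
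\end{equation}
By construction, it is false under $\calM,\calI$ exactly when some $D^\exists_{X,Y}$ holds.

\begin{example}
Take $\calG=\overline{p}\vee\Diamond\Diamond(p\vee q)$ and $\ell=p$, the example treated in~\cite{GJK}. Here $\phi_\bullet=p\wedge\Box\theta$ for $\theta=\Box(\overline{p}\wedge\overline{q})$, and $\Theta=\{\Box\theta,\theta\}$. By (D1), only pairs with $\Box\theta\in Y$ matter. If $\theta\in X$, both $\beta$ and $\gamma$ are equivalent to $\overline{p}\wedge\overline{q}$. As $p^\exists\equiv p$ and $(\overline{p}\wedge\overline{q})^\exists\equiv\overline{q}$, the set $D^\exists_{X,Y}$ amounts to $p\wedge\Box\Box\overline{q}$ at the root. If $\theta\notin X$, then $\beta\equiv\bot$ and we get the stronger condition $p\wedge\Box\bot$. Thus $A_p(\calG)$ is equivalent to $\bullet:\overline{p}\vee\Diamond\Diamond q$.
\end{example}

\begin{theorem}\label{thm:main}
Logic $\Kfive$ has the BLUIP and, therefore, the ULIP. The interpolant \eqref{eq:int} has modal depth at most two and is computable in time $2^{O(n)}$, where $n$ is the length of $\calG$.
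\end{theorem}
\begin{proof}
There are at most $4^n$ pairs $X,Y$, and each $D^\exists_{X,Y}$ is written down in polynomial time. The bound on the depth is visible from (D1)--(D7). By Lemma~\ref{lem:BtoU}, it remains to check Definition~\ref{def:BLUIP}.

\smallskip\noindent\textbf{BLUIP(i).}
The bodies contain only negations of literals of $\calG$. Lemma~\ref{lem:prop} removes $\overline{\ell}$ from them, and \eqref{eq:int} negates what remains. All labels come from $\calG$.

\smallskip\noindent\textbf{BLUIP(ii).}
If $\calM,\calI\nvDash\calG$, some $D_{X,Y}$ holds by Lemma~\ref{lem:flat}. Since $\alpha$ implies $\alpha^\exists$ by Lemma~\ref{lem:prop}, and $\Box$ and $\Diamond$ are monotone, $D^\exists_{X,Y}$ holds too. So $\calM,\calI\nvDash A_\ell(\calG)$.

\smallskip\noindent\textbf{BLUIP(iii).}
Let $D^\exists_{X,Y}$ hold under $\calM,\calI$. Define
\[
C'=\{w^b\mid w\in C,\ w^b\vDash\gamma\}
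\qquad\text{and}\qquad
S'=\{w^b\mid w\in S,\ w^b\vDash\beta\},
\]
where $b$ ranges over $\{0,1\}$. As $\beta$ implies $\gamma$, we have $S'\subseteq C'$. By Lemma~\ref{lem:prop} and the $\exists$-versions of (D4) and (D5),
\begin{equation}\label{eq:onto}
\text{each $w\in S$ has a variant in $S'$, and each $w\in C$ has a variant in $C'$.}
\end{equation}
Similarly, the $\exists$-versions of (D1)--(D3) let us choose, for every label $\sigma$, a variant $\calI'(\sigma)$ of $\calI(\sigma)$ that satisfies the body of the respective demand.

Let $\calM'$ have root $\rho'=\calI'(\bullet)$, cluster $C'$, and $S'$ as the set of successors of $\rho'$. It is a $\Kfive$-model: if $C'\neq\emptyset$, then $S\neq\emptyset$, and so $S'\neq\emptyset$ by~\eqref{eq:onto}. The map $\calI'$ is an interpretation. Indeed, $\calI'(\bullet i)\in S'$ because it satisfies $\beta$, $\calI'(j)\in C'$ because it satisfies $\gamma$, and $\calI'(j)\notin S'$ because $\calI(j)\notin S$.

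Let $Z$ relate each world of $\calM$ to its variants in $\calM'$. Two related worlds have successor sets $S$ and $S'$, or $C$ and $C'$. So \textbf{forth} is \eqref{eq:onto}, \textbf{back} holds by the definition of $S'$ and $C'$, and \textbf{literals} holds by the definition of variants. Thus $(\calM',\calI')\leq_\ell(\calM,\calI)$.

Finally, $D_{X,Y}$ holds under $\calM',\calI'$. Demands (D1)--(D3) hold by the choice of~$\calI'$, and (D4) and (D5) by the definition of $S'$ and $C'$. The $\exists$-version of (D6) provides a world of $S$ with a variant satisfying $\beta\wedge\psi^X$. This variant lies in $S'$, which gives (D6). The same argument with $C$, $\gamma$, and $C'$ gives (D7). By Lemma~\ref{lem:flat}, $\calM',\calI'\nvDash\calG$. \qed
\end{proof}

The construction adapts to the other five logics considered in~\cite{GJK}. Call $c\in C$ a \emph{twin} of $\rho$ if the two have the same valuation. The analogue of Theorem~\ref{thm:complete} holds for each logic $\logic$ in Table~\ref{tab:models} with respect to the $\logic$-models listed there. These are the standard classes of~\cite{Nagle,PKP}, with a root added to each bare cluster as explained after Theorem~\ref{thm:complete}.

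\begin{table}[t]
\centering
\setlength{\tabcolsep}{10pt}
\begin{tabular}{|c|l|}
\hline
Logic $\logic$ & $\logic$-models are the $\Kfive$-models in which\\
\hline
$\KDfive$ & $C\neq\emptyset$\\
$\Kfourfive$ & $S=C$\\
$\KDfourfive$ & $S=C\neq\emptyset$\\
$\Sfive$ & $S=C$ and $\rho$ has a twin\\
$\KBfive$ & $C=\emptyset$, or $S=C$ and $\rho$ has a twin\\
\hline
\end{tabular}
\medskip
\caption{Models for the five extensions of $\Kfive$.}\label{tab:models}
\end{table}

\begin{corollary}
Logics $\KDfive$, $\Kfourfive$, $\KDfourfive$, $\KBfive$, and $\Sfive$ have the ULIP, with interpolants computable in single-exponential time.
\end{corollary}
\begin{proof}
By the proof of Lemma~\ref{lem:BtoU}, it suffices to establish (i)--(iii) for $\calG=\phi$ with $\logic$-models in place of $\Kfive$-models. Note that $C'=\emptyset$ iff $C=\emptyset$ in the proof of Theorem~\ref{thm:main}. For $\KDfive$, therefore, nothing changes.

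For $\Kfourfive$ and $\KDfourfive$, restrict \eqref{eq:int} to pairs with $X=Y$. When $S=C$, the pair chosen in Lemma~\ref{lem:flat} is of this kind, so (ii) is unaffected. In (iii), $X=Y$ makes $\beta$ equivalent to $\gamma$, whence $S'=C'$.

For $\Sfive$, in addition strengthen (D1) to $\bullet:\gamma\wedge\phi_\bullet^Y$. Lemma~\ref{lem:flat} survives because $\rho$ inherits $\gamma$ from its twin $c$. In (iii), the new root $\rho'=\rho^b$ now satisfies $\gamma$. Hence $c^b$ belongs to $C'$ and is a twin of $\rho'$.

For $\KBfive$, take $(\Box\bot\vee\iota)\wedge(\Diamond\top\vee\kappa)$, where $\iota$ and $\kappa$ are the interpolants of $\phi$ for $\Sfive$ and $\Kfive$. A $\KBfive$-model with $C\neq\emptyset$ is an $\Sfive$-model, and at its root this formula agrees with $\iota$. If $C=\emptyset$, the formula agrees with $\kappa$, and $C'=\emptyset$. In both cases (ii) and (iii) carry over. \qed
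\end{proof}

\section{Conclusion}

We obtained the BLUIP and the ULIP for $\Kfive$ from one normal-form lemma, one Boolean substitution, and one doubling of the model. Like the interpolants of~\cite{GJK}, ours are produced from the syntax alone and verified semantically. Unlike them, ours do not come from proof search, so the argument says nothing about the layered calculi or the decision procedures of that paper. It also supplies the explicit interpolants for $\KDfive$, $\Kfourfive$, $\KDfourfive$, $\KBfive$, and $\Sfive$ that were left there for future work. The method relies on there being only two sets of successors, $S$ and $C$, and we make no claim for logics that lack this feature.

\end{document}
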